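\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cV{\mathcal{V}}
\newcommand\sA{\mathscr{A}}
\newcommand\sC{\mathscr{C}}
\newcommand\sD{\mathscr{D}}
\newcommand\Sh{\operatorname{Sh}}
\newcommand\msh{\operatorname{\mu sh}}
\newcommand\ms{\operatorname{SS}}
\newcommand\msif{\operatorname{SS}^{\infty}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Map{\operatorname{Map}}
\newcommand\sHom{\mathscr{H}om}
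\newcommand\supp{\operatorname{supp}}
\newcommand\Fib{\operatorname{Fib}}
\newcommand\Cofib{\operatorname{Cofib}}
\newcommand\str{\operatorname{star}}
\newcommand\id{\operatorname{id}}
\newcommand\wrap{\mathfrak{W}}

\begin{document}

\title[A short proof that microlocalization is spherical]
{A short proof that microlocalization is spherical\\ \vspace{3mm}
{\footnotesize -- An approach by orthogonal complements --}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuo and Li showed that the microlocalization $m_\Lambda:\Sh_\Lambda(M)\to\msh_\Lambda(\Lambda)$ along a full or swappable Legendrian stop is spherical. We give a short proof from standard microsupport estimates and the Guillermou--Kashiwara--Schapira quantization. We lift microsheaves to sheaves by taking finitely many cones. This reduces the theorem to comparing the left and right orthogonals of $\Sh_\Lambda(M)$, which is done by Verdier duality. The proof uses no $\mu hom$, no infinite wrapping and no nearby cycles, and the isotopies that swap the stop need not be positive.
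\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and background}
Let $M$ be a real analytic manifold and $\Lambda\subseteq S^*M$ a compact subanalytic Legendrian. The subject of this paper is the microlocalization functor
$$m_\Lambda:\Sh_\Lambda(M)\to\msh_\Lambda(\Lambda)$$
from sheaves microsupported on $\Lambda$ to microsheaves on $\Lambda$. By Ganatra--Pardon--Shende \cite{GPS}, its left adjoint $m_\Lambda^l$ models the Orlov functor between partially wrapped Fukaya categories.

An adjunction of stable $\infty$-categories is \emph{spherical} if the fiber of its unit and the cofiber of its counit are equivalences. This is the form that Dyckerhoff--Kapranov--Schechtman--Soibelman \cite{DKSS} gave to the notion of Anno--Logvinenko \cite{AL}. Sylvan \cite{Sylvan} used Floer theory to show that the Orlov functor of a swappable Weinstein stop is spherical. Kuo and Li \cite{KL} proved the corresponding theorem for sheaves, covering full stops as well, and applied it to Verdier duality in \cite{KLduality}.

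Their proof, which also appears in \cite{Li}, is the only one we know. It first establishes a Sato--Sabloff fiber sequence for $\mu hom$. It then glues a doubling functor from local pieces, and expresses both adjoints of $m_\Lambda$ by doubling and infinite wrapping. Finally, it checks two of the four Anno--Logvinenko conditions, using Kuo's theory of wrapped sheaves \cite{Kuo} and the Nadler--Shende theorem on gapped nearby cycles \cite{NS}.

\subsection{Main result}
Fix a contact form $\alpha$ on $S^*M$ with Reeb flow $T_t$. Write $\Lambda_t=T_t(\Lambda)$, and $\Lambda_I=\bigcup_{t\in I}\Lambda_t$ for an interval $I$. Let $\epsilon>0$ be so small that the $\Lambda_t$ with $|t|\le\epsilon$ are pairwise disjoint (Lemma \ref{lem:short}). Let $\cG$ be the group of time-one maps of compactly supported contact isotopies of $S^*M\setminus\Lambda$.

\begin{definition}\label{def:stops}
The Legendrian $\Lambda$ is a \emph{full stop} if $M$ is compact and $\Sh_\Lambda(M)$ is proper, that is, $\Hom$ between any two compact objects is perfect. It is a \emph{swappable stop} if, for both signs and every neighbourhood $U$ of $\Lambda_{\pm\epsilon}$, some $\varphi\in\cG$ satisfies $\varphi(\Lambda_{\mp\epsilon})\subseteq U$.
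\end{definition}

Suppose $[s,t]\subseteq[-\epsilon,\epsilon]$ does not contain $0$. Cutting off the Reeb Hamiltonian gives an element of $\cG$ that carries $\Lambda_s$ to $\Lambda_t$ and is supported arbitrarily close to $\Lambda_{[s,t]}$. We call it, and its inverse, a \emph{slide}. Conjugation by slides shows that swappability does not depend on $\epsilon$.

In \cite[Definition 1.1]{KL} the isotopies must also come from a positive Hamiltonian, so a stop that is swappable there is swappable here. The geometric full stops of \cite[Definition 1.2]{KL} are shown to be full in Section \ref{sec:geometric}. The following theorem therefore contains \cite[Theorem 1.4]{KL}.

\begin{theorem}\label{thm:main}
If the compact subanalytic Legendrian $\Lambda\subseteq S^*M$ is a full stop or a swappable stop, then the adjunction
$$m_\Lambda:\Sh_\Lambda(M)\leftrightharpoons\msh_\Lambda(\Lambda):m_\Lambda^l$$
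is spherical.
\end{theorem}

\subsection{Finite cones and orthogonal complements}
The proof has two parts. The first identifies microsheaves with a Verdier quotient of $\Sh_{\Lambda_{-\epsilon}\cup\Lambda_\epsilon}(M)$. This is the doubling construction of Guillermou \cite{Gui}, developed further in \cite{NS,KL,LNS}, and we claim only a new proof of it. Over a small cube a microsheaf is a sheaf. Pushing it by a nonnegative Hamiltonian supported in the cube changes it by a cone, and that cone is a globally defined sheaf. Finitely many pushes displace the microsheaf from $\Lambda$, and the cones assemble into the desired sheaf. Local pushes also occur in \cite[Sections 4.4--4.5]{KL}, where they are glued over a \v{C}ech diagram. Performing them one after another leaves nothing to glue.

Sphericality then follows once a certain semi-orthogonal decomposition is $4$-periodic. This mechanism is due to Halpern-Leistner--Shipman \cite{HLS}; see also \cite{KapS,DKSS}. It is the route taken by Sylvan, while \cite[Section 6.1]{KL} obtains periodicity as a consequence of sphericality. In our setting it amounts to the following condition:
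\begin{equation}\label{eq:O}
H\in\Sh_\Lambda(M)^\perp\iff H\in{}^\perp\Sh_\Lambda(M)
\qquad\text{for all }H\in\Sh_{\Lambda_{-\epsilon}\cup\Lambda_\epsilon}(M).
\end{equation}

The second part verifies \eqref{eq:O}. For a full stop it follows at once from Verdier duality, by the computation that also underlies the Sabloff--Serre duality of \cite[Section 4.2]{KL}. For a swappable stop, one element of $\cG$ moves the microsupport of $H$ to one side of $\Lambda$. There we can replace $\Lambda$ by the conormal of a triangulation, a device familiar from \cite{GPS}, and use the same duality.

\section{Preliminary}
This section fixes notation and states the standard results that we use.

\subsection{Microlocal sheaf theory}
As in \cite{KL}, coefficients lie in $\cV=\operatorname{Ind}(\cV_0)$ for a rigid stable symmetric monoidal category $\cV_0$, whose objects are called perfect. We use the results of \cite{KS,GKS} with these coefficients; see \cite{RS} and \cite[Section 2]{KL}. For sheaves, $\Hom$ takes values in $\cV$. For $\sA\subseteq\Sh(M)$ we put
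$$\sA^\perp=\{H\mid\Hom(\sA,H)=0\},\qquad{}^\perp\sA=\{H\mid\Hom(H,\sA)=0\}.$$

The microsupport $\ms(F)\subseteq T^*M$ is the closure of the set of covectors $df_x$ such that $f$ is smooth, $f(x)=0$ and $(\Gamma_{\{f\ge0\}}F)_x\neq0$. Its image at infinity is $\msif(F)\subseteq S^*M$, and $\pi:S^*M\to M$ is the projection. For closed $X\subseteq S^*M$, the category $\Sh_X(M)$ of sheaves with $\msif(F)\subseteq X$ is closed under limits, colimits and tensoring with $\cV$ \cite[Proposition 3.4]{GV}. Its inclusion in $\Sh(M)$ has a left adjoint $\wrap_X^+$ and a right adjoint $\wrap_X^-$. We need no geometric description of these adjoints.

We use the estimates for proper direct images and noncharacteristic inverse images \cite[Propositions 5.4.4, 5.4.5, 5.4.13]{KS}, and the following two facts.
\begin{enumerate}
\item[(S1)] \cite[Corollary 6.4.5]{KS} If $(x,\zeta)\in\ms(\sHom(F,G))$, then in local coordinates there are $(x_n,\xi_n)\in\ms(G)$ and $(y_n,\eta_n)\in\ms(F)$ with $x_n,y_n\to x$ and $\xi_n-\eta_n\to\zeta$.
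\item[(S2)] \cite[Corollary 5.4.19]{KS} Let $\cH\in\Sh(\RR)$. If $\ms(\cH)$ has no positive covector over $[0,a)$, then $\Hom(1_{[0,a)},\cH)=0$. If it has no negative covector over $(0,a]$, then $\Hom(1_{(0,a]},\cH)=0$.
\end{enumerate}

\subsection{Microsheaves}
The sheaf of stable categories $\msh$ on $S^*M$ is the sheafification of $\Omega\mapsto\Sh(M)/\Sh_{S^*M\setminus\Omega}(M)$. The natural exact functor $m:\Sh(M)\to\msh(S^*M)$ satisfies $\supp(mF)=\msif(F)$. We need only two formal properties.
\begin{enumerate}
\item[(M1)] Let $v:C\to mH$ be a morphism in $\msh(S^*M)$. Near any point there are a morphism of sheaves $f:F\to H$ and an isomorphism $C\simeq mF$ that identifies $v$ with $m(f)$.
\item[(M2)] If $A$ or $B$ is supported in an open set $\Omega$, then $\Map(A,B)\simeq\Map(A|_\Omega,B|_\Omega)$.
\end{enumerate}
The first holds because sheafification preserves stalks and every morphism in a Verdier quotient is a roof. The second is descent for the cover by $\Omega$ and the complement of the support.

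For compact $K\subseteq S^*M$, the category $\msh_K(K)$ consists of the objects of $\msh(S^*M)$ supported in $K$. Suppose $\msif(E)\cap\Omega\subseteq K$ for a neighbourhood $\Omega$ of $K$. Then $(mE)|_\Omega$ extends by zero to an object $m_KE\in\msh_K(K)$. In particular this defines $m_\Lambda$.

\subsection{Constructible sheaves}\label{sec:constructible}
Constructible sheaves are understood to have perfect stalks. If $P$ is constructible with compact support, then so is $P^\vee=\sHom(P,1_M)$, and $P^{\vee\vee}\simeq P$. By \cite[Propositions 3.4.3, 5.4.14]{KS} and Verdier duality, for $H\in\Sh(M)$ we have
\begin{align}
\Hom(P,H)&\simeq\Gamma_c(M,P^\vee\otimes H)&&\text{if }\msif(P)\cap\msif(H)=\varnothing,\label{eq:D1}\\
\Hom(H,P\otimes\omega_M\otimes V)&\simeq\Hom\big(\Gamma_c(M,P^\vee\otimes H),V\big)&&\text{for all }V\in\cV.\label{eq:D2}
\end{align}

Fix a subanalytic Whitney triangulation $\cS$ of $M$ whose conormal $N=N^*_\infty\cS$ contains $\Lambda$; see \cite[Corollary 8.3.22]{KS} and \cite{Czapla}. The set $N$ is closed, subanalytic and isotropic. The following facts are in \cite[Section 4]{GPS}.
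\begin{enumerate}
\item[(C1)] $\Sh_N(M)$ consists of the sheaves that are constant on each open simplex $\sigma$. Taking stalks $F_\sigma=\Hom(1_{\str\sigma},F)$ identifies it with the $\cV$-valued representations of the poset of simplices. Its compact objects are the constructible objects with compact support. They form a category $\cP$ that is preserved by $P\mapsto P^\vee$.
\item[(C2)] Choose one point in each component of the smooth Legendrian locus of $N\setminus\Lambda$. These points form a locally finite set $\Pi$. For $p\in\Pi$, the microstalk $\mu_p:\Sh_N(M)\to\cV$ commutes with limits, colimits and tensoring with $\cV$, and $\mu_pF=0$ if $p\notin\msif(F)$. An object $F\in\Sh_N(M)$ lies in $\Sh_\Lambda(M)$ if and only if $\mu_pF=0$ for all $p\in\Pi$.
\end{enumerate}

\subsection{Chords between isotropic sets}
We include proofs of two well-known facts of contact geometry. Call a subset of $S^*M$ \emph{countably isotropic} if it is contained in a countable union of smooth isotropic submanifolds. Subanalytic isotropic sets are examples.

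\begin{lemma}\label{lem:sard}
Let $X,Y$ be countably isotropic, and let $\varphi_t$ be the flow of a compactly supported contact Hamiltonian $h\geq 0$. Then $\varphi_t(X)\cap Y\cap\{h>0\}=\varnothing$ for almost every $t$.
\end{lemma}
\begin{proof}
We may assume that $X$ and $Y$ are isotropic submanifolds. Let $\varphi_{t_0}(x_0)=y_0$ with $x_0\in X$, $y_0\in Y$ and $h(y_0)>0$. Near $y_0$, choose a function $z$ with $z=0$ and $dz=\alpha$ at all points of $Y$. Near $(x_0,t_0)\in X\times\RR$, the equation $z(\varphi_t(x))=0$ has a unique smooth solution $t=\theta(x)$. Where $\varphi_{\theta(x)}(x)\in Y$, differentiation gives $h\,d\theta=-\varphi_t^*\alpha|_{TX}=0$. So the excluded times are critical values of countably many smooth functions, and Sard's theorem applies.
\end{proof}

\begin{lemma}\label{lem:short}
We have $\Lambda_t\cap N=\varnothing$ for all sufficiently small $t\neq0$.
\end{lemma}
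\begin{proof}
Otherwise there are $p_k\in\Lambda$ and $q_k=T_{t_k}(p_k)\in N$ with $0\ne t_k\to0$ and a common limit. Near that limit take analytic coordinates in which the contact structure is $\ker(dz-y\,dx)$, and put $f(p,q)=z_q-z_p-y_p\cdot(x_q-x_p)$. The Reeb field is transverse to the contact structure, so $|f(p_k,q_k)|>\kappa|q_k-p_k|$ for some $\kappa>0$ and all large $k$. The curve selection lemma gives analytic arcs $p(s)\in\Lambda$ and $q(s)\in N$, with $p(0)=q(0)$, that satisfy this inequality for $s>0$. Both arcs are isotropic, so
$$\tfrac{d}{ds}f(p,q)=(y_q-y_p)\cdot\dot x_q-\dot y_p\cdot(x_q-x_p)=O(|q-p|).$$
Since $|q-p|$ increases for small $s$, we get $f=O(s|q-p|)$, a contradiction.
\end{proof}

\section{Isotopy of sheaves}
In this section we determine the microsupport and the orthogonality properties of the cone of a continuation map. We regard contact Hamiltonians also as functions on $T^*M\setminus 0_M$, homogeneous of degree one.

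\begin{theorem}[Guillermou--Kashiwara--Schapira \cite{GKS}]\label{thm:GKS}
Let $\varphi_t$ be a contact isotopy of $S^*M$ with compactly supported Hamiltonian $h_t$. There is an exact $\cV$-linear functor $G\mapsto\widetilde G$ from $\Sh(M)$ to $\Sh(M\times\RR)$ with the following properties. The functors $\varphi_tG:=\widetilde G|_{M\times\{t\}}$ are autoequivalences, with $\varphi_0=\id$ and $\msif(\varphi_tG)=\varphi_t(\msif(G))$. Every nonzero $(x,\xi;t,\tau)\in\ms(\widetilde G)$ satisfies
$$\xi\neq0,\qquad (x,\xi)\in\ms(\varphi_tG),\qquad\tau=-h_t(x,\xi).$$
\end{theorem}

Part (1) of the next proposition is a variant of the perturbation lemma of Guillermou, Zhou and Kuo \cite{Gui,Zhou,Kuo}. The test sheaves used for (3) are the lenses of Guillermou--Viterbo \cite{GV}.

\begin{proposition}\label{prop:cone}
Let $\varphi_t$ be the flow of a compactly supported Hamiltonian $h\ge0$, and let $a>0$. There is a natural transformation $c:\id\to\varphi_a$ with the following properties. For $G\in\Sh(M)$, put $C(G)=\Cofib(c_G)$ and $X_t=\varphi_t(\msif(G)\cap\supp h)$. Then
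\begin{enumerate}
\item $\Hom(F,C(G))=0$ if $\msif(F)\cap X_t=\varnothing$ for $0<t\le a$;
\item $\Hom(C(G),F)=0$ if $\msif(F)\cap X_t=\varnothing$ for $0\le t<a$;
\item $\msif(C(G))\subseteq X_0\cup X_a$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $q$ and $\rho$ be the projections of $M\times\RR$ to $M$ and $\RR$. For an interval $I$, put $G_I=q_*\sHom(1_{M\times I},\widetilde G)[1]$. Time slices are noncharacteristic for $\widetilde G$, so $G_{\{t\}}\simeq\varphi_tG$. By adjunction,
$$\Hom(F,G_I)=\Hom(1_I,\cH)[1],\qquad\text{where }\cH=\rho_*\sHom(q^*F,\widetilde G).$$

Assume first that $F$ has compact support, and let $(t,\tau)\in\ms(\cH)$ with $\tau\ne0$. By the estimate for proper direct images and (S1), there are $(x_n,\xi_n;t_n,\tau_n)\in\ms(\widetilde G)$ and $(y_n,\eta_n)\in\ms(F)$ such that $x_n$ and $y_n$ have a common limit, $(t_n,\tau_n)\to(t,\tau)$ and $\xi_n-\eta_n\to0$. For large $n$ we have $\tau_n=-h(x_n,\xi_n)$. Hence $\tau<0$, the direction of $(x_n,\xi_n)$ lies in $X_{t_n}$, and $|\xi_n|$ is bounded away from zero. After passing to a subsequence, the directions of $\xi_n$ and $\eta_n$ therefore have a common limit, which lies in $\msif(F)\cap X_t$.

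So $\ms(\cH)$ has no positive covectors, and $\Hom(F,G_{[0,a)})=0$ by (S2). Sheaves with compact support generate $\Sh(M)$, so $G_{[0,a)}=0$. Define $c_G$ as the composite
$$G\simeq G_{\{0\}}\longrightarrow G_{[0,a]}\xleftarrow{\ \sim\ }G_{\{a\}}\simeq\varphi_aG.$$
Its cofiber is $G_{(0,a]}$, so (S2) gives (1) when $F$ has compact support. Taking $F=1_U$ for small open sets $U$ shows that $C(G)$ is supported in $\pi(\supp h)$. We may thus replace an arbitrary $F$ by $F\otimes1_B$, where $B$ is a relatively compact open neighbourhood of $\pi(\supp h)$. This proves (1).

For (2), write $F=\varphi_aF'$. By naturality of $c$, precomposition with $c_G$ is identified with postcomposition with $c_{F'}$, as a map
$$\Hom(\varphi_aG,\varphi_aF')\simeq\Hom(G,F')\longrightarrow\Hom(G,\varphi_aF').$$
Hence $\Hom(C(G),F)\simeq\Hom(G,C(F'))[-1]$. By (1), this vanishes if $\msif(F)\cap X_{a-t}=\varnothing$ for $0<t\le a$.

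For (3), the triangle inequality for microsupports reduces us to showing $\msif(C(G))\subseteq\supp h$. Let $f(x)=0$, with $df_x\neq0$ pointing outside $\supp h$. Take coordinates $(y,f)$ centered at $x$. Consider the sets $L=\{0\le f<\beta(y)\}$, where $\beta\ge0$ is a $C^1$-small bump function with small support and $\beta(0)>0$. They form a basis of neighbourhoods of $x$ in $\{f\ge0\}$. In the chart, $1_L$ is the cofiber of $1_{\{f<0\}}\to1_{\{f<\beta\}}$. So $\msif(1_L)$ is close to the direction of $df_x$ and misses $\supp h$. By (1),
\[(\Gamma_{\{f\ge0\}}C(G))_x=\operatorname{colim}_L\Hom(1_L,C(G))=0.\qedhere\]
\end{proof}

\section{Doubling and semi-orthogonal decomposition}
The aim of this section is to realize microsheaves as sheaves microsupported on two parallel copies of $\Lambda$. Neither fullness nor swappability is assumed.

By Lemma \ref{lem:short}, we may shrink $\epsilon$ so that $\Lambda_t\cap N=\varnothing$ for $0<|t|\le2\epsilon$. We cut off the Reeb Hamiltonian away from $\Lambda_{[-\epsilon,\epsilon]}$, so that $T_t$ acts on sheaves by Theorem \ref{thm:GKS}. From now on $-\epsilon\le s<t\le\epsilon$, and
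$$\sA_t=\Sh_{\Lambda_t}(M),\qquad\sC_{s,t}=\Sh_{\Lambda_s\cup\Lambda_t}(M),\qquad m_t=m_{\Lambda_t}.$$

\begin{definition}
The category of \emph{doubles} $\sD_{s,t}\subseteq\sC_{s,t}$ consists of the objects $D$ such that, for $F\in\Sh(M)$,
\begin{align*}
\Hom(F,D)&=0\quad\text{whenever }\msif(F)\cap\Lambda_{(s,t]}=\varnothing,\\
\Hom(D,F)&=0\quad\text{whenever }\msif(F)\cap\Lambda_{[s,t)}=\varnothing.
\end{align*}
\end{definition}

This is a stable subcategory, contained in both $\sA_s^\perp$ and ${}^\perp\sA_t$.

\begin{theorem}\label{thm:doubling}
The following statements hold.
\begin{enumerate}
\item Every $H\in\sC_{s,t}$ lies in a fiber sequence $F\to H\to D$ with $F\in\sA_s$ and $D\in\sD_{s,t}$.
\item We have $\sC_{s,t}\cap\sA_s^\perp=\sD_{s,t}=\sC_{s,t}\cap{}^\perp\sA_t$.
\item The functor $m_t$ induces an equivalence $\sC_{s,t}/\sA_s\simeq\msh_{\Lambda_t}(\Lambda_t)$.
\end{enumerate}
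\end{theorem}

\subsection{Lifting microsheaves to sheaves}

\begin{proposition}\label{prop:lift}
Let $K\subseteq S^*M$ be compact and countably isotropic. Let $H\in\Sh(M)$, and let $u:mH\to G$ be a morphism in $\msh(S^*M)$ whose fiber has countably isotropic support. Then there are a morphism of sheaves $H\to E$ and a factorization $mH\to mE\to G$ of $u$ whose second arrow is an isomorphism near $K$.
\end{proposition}
\begin{proof}
Let $v:C\to mH$ be the fiber of $u$, and put $X=\supp C$. We describe a step that shrinks $K\cap X$, and then repeat it.

Embed $S^*M$ properly in some $\RR^d$. Given $b\in\RR$ and a rational $\ell>0$, the \emph{walls} $\{x_i\in b+\ell\ZZ\}$ cut $\RR^d$ into open cubes. Let $O_1,\dots,O_r$ be the intersections with $S^*M$ of the cubes that meet $K$. By (M1) and compactness of $K$, we can take $\ell$ so small that, on a neighbourhood $\Omega_j$ of $\overline{O_j}$, the morphism $v$ is represented by a morphism of sheaves $F_j\to H$.

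Choose a Hamiltonian $h_j\ge0$ that is positive exactly on $O_j$. Its flow fixes every point outside $O_j$. By Lemma \ref{lem:sard}, the flow at a suitable positive time is a map $\varphi^j$ with
\begin{equation}\label{eq:push}
\varphi^j(X\cap O_j)\cap K=\varnothing.
\end{equation}
Put $F_j'=\Fib(c:F_j\to\varphi^jF_j)$. By Proposition \ref{prop:cone}(3),
\begin{equation}\label{eq:piece}
\msif(F_j')\subseteq(X\cap\overline{O_j})\cup\varphi^j(X\cap\overline{O_j})\subseteq\overline{O_j}.
\end{equation}
By (M2), the morphism $mF'_j\to mF_j\simeq C$ on $\Omega_j$ extends to all of $S^*M$, and its composite with $v$ is the image under $m$ of $F_j'\to F_j\to H$. Define
$$H'=\Cofib\Big(\bigoplus_jF_j'\to H\Big),\qquad C'=\Cofib\Big(\bigoplus_jmF_j'\to C\Big).$$
By the octahedral axiom, $u$ factors through a morphism $u':mH'\to G$ with fiber $C'$.

On $O_j$ we have $C'\simeq m(\varphi^jF_j)$, whose support there is $\varphi^j(X\cap O_j)$. Outside $\bigcup_jO_j$, the support of $C'$ lies in $X$ by \eqref{eq:piece}. So $\supp C'$ is countably isotropic, and \eqref{eq:push} gives
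$$K\cap\supp C'\subseteq K\cap X\cap\{\text{walls}\}.$$

Perform this step $d+1$ times, taking $b=k\sqrt2$ the $k$-th time. The cosets $k\sqrt2+\mathbb{Q}$ are pairwise disjoint and a point has only $d$ coordinates, so no point lies on the walls of all $d+1$ grids. The support of the last fiber is therefore a closed set disjoint from $K$.
\end{proof}

\subsection{Doubling from lifting}
Doubles arise as cones of continuation maps.

\begin{lemma}\label{lem:slide}
\begin{enumerate}
\item For $F\in\sA_s$, the cofiber of $c:F\to T_{t-s}F$ lies in $\sD_{s,t}$.
\item Suppose $\msif(E)\cap\Omega\subseteq\Lambda_t$ for a neighbourhood $\Omega$ of $\Lambda_{[s,t]}$. Then there is a fiber sequence $E'\to E\to D$ with $D\in\sD_{s,t}$ and $\msif(E')\subseteq(\msif(E)\setminus\Lambda_t)\cup\Lambda_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is a case of Proposition \ref{prop:cone}. For (2), choose $h\ge0$ with compact support in $\Omega$ and equal to $1$ near $\Lambda_{[s,t]}$. Let $\varphi$ be its flow and put $E'=\varphi_{t-s}^{-1}E$. Then $\msif(E')\cap\supp h\subseteq\Lambda_s$, and we apply the same proposition to $E'$.
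\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
We first prove the following analogue of Waldhausen's approximation property \cite{Wald}.
\begin{enumerate}
\item[$(*)$] Let $H\in\sC_{s,t}$, and let $u:m_tH\to G$ be a morphism in $\msh_{\Lambda_t}(\Lambda_t)$. Then there are $D\in\sD_{s,t}$, a morphism $f:H\to D$, and an isomorphism $m_tD\simeq G$ that identifies $m_t(f)$ with $u$.
\end{enumerate}
By (M2), we can regard $u$ as a morphism $mH\to G$. Proposition \ref{prop:lift} with $K=\Lambda_t$ gives a morphism $H\to E$ such that $mE\simeq G$ on a neighbourhood of $\Lambda_t$. This neighbourhood contains $\Lambda_{[r,t]}$ for some $r\in(s,t)$. Apply Lemma \ref{lem:slide}(2) to $E$ and $[r,t]$, and then to the resulting double $D'$ and $[s,r]$. We obtain fiber sequences
$$E'\to E\to D',\qquad D\to D'\to D'',$$
with $D'\in\sD_{r,t}$, $D''\in\sD_{s,r}$ and $D\in\sC_{s,t}$. The second sequence shows that $D\in\sD_{s,t}$. Since $\msif(H)$ misses $\Lambda_{(s,r]}$, we have $\Hom(H,D'')=0$, so $H\to E\to D'$ lifts to a morphism $f:H\to D$. Neither $E'$ nor $D''$ has microsupport on $\Lambda_t$, so $m_t$ inverts both arrows in $E\to D'\leftarrow D$. This proves $(*)$.

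(1) Apply $(*)$ with $u=\id$. The fiber of $f$ is killed by $m_t$, so it lies in $\sA_s$.

(2) Take $F\to H\to D$ as in (1). If $H\in\sA_s^\perp$, then $F\in\sA_s\cap\sA_s^\perp=0$. If $H\in{}^\perp\sA_t$, then $F\in{}^\perp\sA_t$, and Lemma \ref{lem:slide}(1) gives $\Hom(F,F)\simeq\Hom(F,T_{t-s}F)=0$. In both cases $H\simeq D$.

(3) By (1) and (2), the functor $\sD_{s,t}\to\sC_{s,t}/\sA_s$ is an equivalence. It remains to show that the exact functor $m_t|_{\sD_{s,t}}$ is an equivalence on homotopy categories. It is conservative because $\sD_{s,t}\cap\sA_s=0$. It is essentially surjective by $(*)$ with $H=0$.

To see that it is full, let $u:m_tD_1\to m_tD_2$ and apply $(*)$ to $(u,\id):m_t(D_1\oplus D_2)\to m_tD_2$. We get $(f_1,f_2):D_1\oplus D_2\to D$. Then $f_2$ is invertible by conservativity, and $u=m_t(f_2^{-1}f_1)$.

To see that it is faithful, let $f:D_1\to D_2$ satisfy $m_t(f)=0$, and let $g:D_2\to\Cofib(f)$ be the natural map. Then $m_t(g)$ has a left inverse, which has the form $m_t(e)$ by fullness. So $eg$ is invertible, and $egf=0$ gives $f=0$.
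\end{proof}

\section{Spherical adjunction from orthogonality}
We now prove Theorem \ref{thm:main}. Proposition \ref{prop:criterion} reduces it to condition \eqref{eq:O}, and Propositions \ref{prop:full} and \ref{prop:swap} verify that condition.

\subsection{Criterion for spherical adjunction}
The following lemma is the easy direction of the known correspondence between spherical functors and $4$-periodic decompositions \cite{HLS,KapS,DKSS}.

\begin{lemma}\label{lem:periodic}
Let $i_\pm:\sA_\pm\hookrightarrow\sC$ be full stable subcategories of a stable category, such that $i_\pm$ have left adjoints $i_\pm^l$ and right adjoints $i_\pm^r$. Let $q_\pm:\sC\to\sC/\sA_\pm$ be the quotients. Suppose that, inside $\sC$,
$$\sA_-^\perp={}^\perp\sA_+\qquad\text{and}\qquad\sA_+^\perp={}^\perp\sA_-.$$
Then $q_-i_+$ and its left adjoint form a spherical adjunction.
\end{lemma}
\begin{proof}
The functor $q_\pm$ has a fully faithful left adjoint $q_\pm^l$ with image ${}^\perp\sA_\pm$, and there are fiber sequences $q_\pm^lq_\pm\to\id\to i_\pm i_\pm^l$. The left adjoint of $q_-i_+$ is $i_+^lq_-^l$. Using $q_-q_-^l\simeq\id$ and $i_+^li_+\simeq\id$, we find
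$$\Fib(\mathrm{unit})\simeq(q_-q_+^l)(q_+q_-^l),\qquad
\Cofib(\mathrm{counit})\simeq(i_+^li_-)(i_-^li_+).$$
The image of $q_-^l$ is $\sA_+^\perp$, on which $q_+$ is an equivalence. So $q_+q_-^l$ is an equivalence. The functors $i_-^l$ and $i_+^r$ are Verdier quotients by the same subcategory ${}^\perp\sA_-=\sA_+^\perp$, so they differ by an equivalence. Since $i_+^ri_+\simeq\id$, the functor $i_-^li_+$ is an equivalence. Exchanging signs handles the other two factors.
\end{proof}

\begin{proposition}\label{prop:criterion}
If \eqref{eq:O} holds, then the adjunction $m_\Lambda^l\dashv m_\Lambda$ is spherical.
\end{proposition}
\begin{proof}
Take $\sC=\sC_{-\epsilon,\epsilon}$ and $\sA_\pm=\sA_{\pm\epsilon}$. The first hypothesis of Lemma \ref{lem:periodic} is Theorem \ref{thm:doubling}(2). For the second, let $H\in\sC$ and $F\in\sA_0$. Since $\msif(H)$ misses $\Lambda_{(-\epsilon,\epsilon)}$, Lemma \ref{lem:slide}(1) gives
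$$\Hom(T_\epsilon F,H)\simeq\Hom(F,H),\qquad\Hom(H,T_\epsilon^{-1}F)\simeq\Hom(H,F).$$
So \eqref{eq:O} says exactly that $\sA_+^\perp={}^\perp\sA_-$ inside $\sC$, and $q_-i_+$ is spherical. By Theorem \ref{thm:doubling}(3), this functor is $m_\epsilon:\sA_\epsilon\to\msh_{\Lambda_\epsilon}(\Lambda_\epsilon)$. Finally, the autoequivalence $T_\epsilon$ moves microsupports by a homeomorphism of $S^*M$. It therefore acts on the presheaf defining $\msh$, and identifies $m_\Lambda$ with $m_\epsilon$.
\end{proof}

\subsection{Spherical adjunction from full stops}

\begin{proposition}\label{prop:full}
Every full stop satisfies \eqref{eq:O}.
\end{proposition}
\begin{proof}
The object $P_\sigma=\wrap_\Lambda^+1_{\str\sigma}$ corepresents the stalk at $\sigma$ on $\sA_0$, so it is compact. Its stalks $\Hom(P_{\sigma'},P_\sigma)$ are perfect by properness, so $P_\sigma$ is constructible.

Since $\cS$ is finite, every object of $\Sh_N(M)$ is a finite iterated extension of objects $1_{\str\sigma}\otimes V$ with $V\in\cV$. Applying $\wrap_\Lambda^+$, we see that every object of $\sA_0$ is a finite iterated extension of objects $P_\sigma\otimes V$. The same holds for the objects $P_\sigma\otimes\omega_M\otimes V$, because $\omega_M$ is an invertible local system.

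Now let $\msif(H)\cap\Lambda=\varnothing$. By \eqref{eq:D1} and \eqref{eq:D2},
\[H\in\sA_0^\perp\iff\Gamma_c(M,P_\sigma^\vee\otimes H)=0\text{ for all }\sigma\iff H\in{}^\perp\sA_0.\qedhere\]
\end{proof}

\subsection{Spherical adjunction from swappable stops}
Here $M$ need not be compact. Write $W^\pm=\wrap_N^\pm$ for the adjoints of the inclusion $\Sh_N(M)\subseteq\Sh(M)$. We first apply duality to $N$ in place of $\Lambda$.

\begin{lemma}\label{lem:N}
Let $Z\subseteq S^*M\setminus N$ be compact.
\begin{enumerate}
\item For $H\in\Sh_Z(M)$, we have $W^-H=0$ if and only if $W^+H=0$.
\item On $\Sh_Z(M)$, both functors $W^\pm$ commute with limits, colimits and tensoring with $\cV$.
\item There is a compact subset of $M$ outside which $W^\pm H$ is locally constant for all $H\in\Sh_Z(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $P\in\cP$ and $H\in\Sh_Z(M)$ we have
\begin{equation}\label{eq:chain}
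\Hom(P,W^-H)\simeq\Hom(P,H)\simeq\Gamma_c(M,P^\vee\otimes H)\simeq\Gamma_c(M,P^\vee\otimes W^+H).
\end{equation}
The middle isomorphism is \eqref{eq:D1}. The last follows from \eqref{eq:D2}, since $P\otimes\omega_M\otimes V\in\Sh_N(M)$. For $P=1_{\str\sigma}$, the first term is the stalk $(W^-H)_\sigma$. For $P=1_\sigma^\vee$, the last term is $(W^+H)_\sigma[-\dim\sigma]$.

Each condition in (1) is therefore equivalent to the vanishing of \eqref{eq:chain} for all $P$. The second term of \eqref{eq:chain} commutes with limits, and the third with colimits and tensor products. These operations are computed stalkwise in $\Sh_N(M)$, which gives (2). If $\str\sigma$ misses $\pi(Z)$, then $H$ is constant on $\str\sigma$, and the two stalk formulas show that the maps $W^-H\to H\to W^+H$ are isomorphisms along $\sigma$. This excludes only finitely many simplices, which gives (3).
\end{proof}

The next proposition lets us pass from $N$ back to $\Lambda$. It takes the place of the nearby cycle argument in \cite{KL}. Put $K_\pm=\Lambda_{\pm\epsilon/2}\cup\Lambda_{\pm\epsilon}$.

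\begin{proposition}\label{prop:near}
There are compact neighbourhoods $U_\pm\subseteq S^*M\setminus N$ of $K_\pm$ such that
$$W^-\big(\Sh_{U_+}(M)\big)\subseteq\sA_0,\qquad W^+\big(\Sh_{U_-}(M)\big)\subseteq\sA_0.$$
\end{proposition}
\begin{proof}
We first prove these inclusions for $K_\pm$ in place of $U_\pm$. By the choice of $\epsilon$ and the definition of a double, $W^-$ kills $\sD_{s,t}$ when $s\ge0$, and $W^+$ kills $\sD_{s,t}$ when $t\le0$. Let $H\in\Sh_{K_\pm}(M)$, and take $F\to H\to D$ as in Theorem \ref{thm:doubling}(1). For $K_+$ we have $F\in\sA_{\epsilon/2}$, and Lemma \ref{lem:slide}(1) gives $W^-H\simeq W^-F\simeq T_{\epsilon/2}^{-1}F$. For $K_-$ we have $F\in\sA_{-\epsilon}$, and likewise $W^+H\simeq W^+F\simeq T_\epsilon F$. Both objects lie in $\sA_0$.

Now fix a sign. Let $Z_1\supseteq Z_2\supseteq\cdots$ be compact neighbourhoods of $K_\pm$ that are disjoint from $N$ and have intersection $K_\pm$. By (C2), we need an index $k$ such that all the functors $\mu_pW^\mp$, $p\in\Pi$, vanish on $\Sh_{Z_k}(M)$. By Lemma \ref{lem:N}(3), all but finitely many of them vanish on $\Sh_{Z_1}(M)$. So it suffices to treat a single functor $\mu=\mu_pW^\mp$.

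Suppose that for every $k$ there is $H_k\in\Sh_{Z_k}(M)$ with $\mu H_k\neq0$. Perfect objects are dualizable and generate $\cV$. So, after tensoring $H_k$ with a perfect object, we may assume that the group $A_k=\pi_0\Map(1_\cV,\mu H_k)$ is nonzero. Consider the reduced product
$$H_\infty=\Cofib\Big(\bigoplus_kH_k\to\prod_kH_k\Big).$$
It does not change when finitely many $H_k$ are omitted. Hence $\msif(H_\infty)\subseteq\bigcap_kZ_k=K_\pm$, and $\mu H_\infty=0$ by the first paragraph. But $\mu$ commutes with sums and products by Lemma \ref{lem:N}(2), and $1_\cV$ is compact. It follows that $\bigoplus_kA_k\to\prod_kA_k$ is an isomorphism, which is impossible.
\end{proof}

\begin{proposition}\label{prop:swap}
Every swappable stop satisfies \eqref{eq:O}.
\end{proposition}
\begin{proof}
We claim that there are $\psi_\pm\in\cG$ with $\psi_\pm(\Lambda_{-\epsilon}\cup\Lambda_\epsilon)\subseteq U_\pm$. By swappability, some $\varphi\in\cG$ sends $\Lambda_{-\epsilon}$ into the neighbourhood $U_+\setminus\Lambda_{[0,\epsilon/2]}$ of $\Lambda_\epsilon$. It is the identity near $\Lambda$, hence on $\Lambda_\delta$ for some $0<\delta<\epsilon/2$. Define $\psi_+$ as a composite of three maps. First slide $\Lambda_\epsilon$ to $\Lambda_\delta$, fixing $\Lambda_{-\epsilon}$. Then apply $\varphi$. Finally slide $\Lambda_\delta$ to $\Lambda_{\epsilon/2}$, fixing $\varphi(\Lambda_{-\epsilon})$. Reversing all signs gives $\psi_-$.

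By Theorem \ref{thm:GKS}, the maps $\psi_\pm$ act by autoequivalences of $\Sh(M)$ that carry $\sA_0$ onto itself. They therefore carry each of $\sA_0^\perp$ and ${}^\perp\sA_0$ onto itself.

Let $H\in\sC_{-\epsilon,\epsilon}$ lie in $\sA_0^\perp$, and put $H'=\psi_+H$. Proposition \ref{prop:near} gives $W^-H'\in\sA_0$, so
$$\Hom(W^-H',W^-H')\simeq\Hom(W^-H',H')=0.$$
Thus $W^-H'=0$, and $W^+H'=0$ by Lemma \ref{lem:N}(1). This means that $H'\in{}^\perp\Sh_N(M)\subseteq{}^\perp\sA_0$, and so $H\in{}^\perp\sA_0$.

Conversely, let $H\in\sC_{-\epsilon,\epsilon}$ lie in ${}^\perp\sA_0$, and put $H'=\psi_-H$. Then $W^+H'\in\sA_0$, so $\Hom(W^+H',W^+H')\simeq\Hom(H',W^+H')=0$. Hence $W^+H'=0$, then $W^-H'=0$, and so $H\in\sA_0^\perp$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Geometric full stops}\label{sec:geometric}
For compact $M$, Kuo and Li also call $\Lambda$ full when a positive flow supported off $\Lambda$ carries a collection $\Sigma$ of generalized linking spheres arbitrarily close to $\Lambda_{-\epsilon}$. We understand such a collection to consist of the boundaries of disks that generate the category. In terms of sheaves, $\Sigma=\bigcup_j\msif(Q_j)$ for constructible sheaves $Q_j$ such that no nonzero object of $\Sh_\Lambda(M)$ is right orthogonal to all the $Q_j$. Proposition \ref{prop:near} recovers their result that these stops are full in the sense of Definition \ref{def:stops}.

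\begin{proposition}
Let $M$ be compact and let $\Sigma$ be as above. If $\cG$ moves $\Sigma$ into every neighbourhood of $\Lambda_{-\epsilon}$, then $\Sh_\Lambda(M)$ is proper.
\end{proposition}
\begin{proof}
Choose $\varphi\in\cG$ with $\varphi(\Sigma)\subseteq U_-$, and put $P_j=W^+\varphi Q_j$. By Proposition \ref{prop:near}, $P_j\in\sA_0$. For $F\in\Sh_N(M)$, adjunction and \eqref{eq:D1} give
$$\Hom(P_j,F)\simeq\Hom(Q_j,\varphi^{-1}F)\simeq\Gamma_c(M,Q_j^\vee\otimes\varphi^{-1}F).$$
The middle term shows that the $P_j$ generate $\sA_0$ over $\cV$. The last term shows that they are compact in $\Sh_N(M)$, hence constructible by (C1). So all compact objects of $\sA_0$ are constructible. Since $M$ is compact, $\Hom$ between them is perfect.
\end{proof}

\end{document}
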